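\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\begin{document}

\title{The Erd\H{o}s--Graham density problem in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any number field other than $\bbq$, a set of algebraic integers of positive upper density has a non-empty finite subset whose reciprocals sum to an algebraic integer. We determine the density needed for this up to a factor of $\log\log N$. We also show that any prescribed algebraic integer is such a sum unless a half-space or an additive subgroup is in the way. For example, every set of Gaussian integers of upper density greater than $1/2$ contains distinct elements whose reciprocals sum to $1$, and $1/2$ is best possible.
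\end{abstract}

\maketitle

Erd\H{o}s and Graham \cite{EG} asked whether every set of natural numbers of positive density contains a finite subset whose reciprocals sum to $1$. Croot \cite{Cr} proved the corresponding statement for finite colourings, and Bloom \cite{Bl} answered the density question. Liu and Sawhney \cite{LS} later showed that it is enough for $A\subseteq[1,N]$ to satisfy $\sum_{n\in A}1/n\geq(\log N)^{4/5+\epsilon}$, while a construction of Pomerance (recorded in \cite{Bl}) shows that a sum of order $(\log\log N)^2$ need not be enough. Here we consider the same problem over a number field $K$ of degree $d\geq2$, with ring of integers $\OO$.

\begin{question}\label{ques}
If $A\subseteq\OO\backslash\{0\}$ has positive density, must $\sum_{\alpha\in S}1/\alpha$ be an algebraic integer for some finite non-empty $S\subseteq A$? Which algebraic integers arise in this way?
\end{question}

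We know of no earlier treatment of this question. Unlike the colouring problem, it does not reduce to the rational case by restriction to a line, since the primitive vectors of the lattice $\OO$ have positive density and meet each line through $0$ at most twice.

For $\xi\in K_\bbr=K\otimes\bbr$ let $\abs{\xi}$ be the largest absolute value of a conjugate of $\xi$. We measure density using the sets $B(N)=\{\alpha\in\OO:0<\abs{\alpha}\leq N\}$, which have size $\asymp N^d$. All implied constants may depend on $K$.

One cannot expect the sum $1$ to occur in every dense set, for two reasons. The first is geometric: the set of $\alpha$ with $\Tr(1/\alpha)<0$ has density $1/2$ and represents only numbers of negative trace. The second is arithmetic: any sum of reciprocals of Gaussian integers congruent to $i\pmod 2$ is congruent to $0$ or $i\pmod 2$. Our main result says that, up to a sparse set of exceptional denominators, these are the only two kinds of obstruction.

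\begin{theorem}\label{th-main}
There is a constant $C=C(K)$ such that the following holds for all large $N$, with
\[F=CN^d\frac{(\log\log N)^2}{\log N}.\]
Let $A\subseteq B(N)$, and let $x\in\OO$ satisfy $\abs{x}\leq N^{1/2}$. Suppose that
\begin{enumerate}
\item for every non-zero $\xi\in K_\bbr$ there are more than $F$ elements $\alpha\in A$ with $\Tr(\xi/\alpha)>0$, and
\item for every additive subgroup $H\leq K$ with $x\notin H$ there are more than $F$ elements $\alpha\in A$ with $1/\alpha\notin H$.
\end{enumerate}
Then $x=\sum_{\alpha\in S}1/\alpha$ for some non-empty $S\subseteq A$.
\end{theorem}

Both obstructions disappear once the density is large enough. Put $\theta_K=1/2$ if exactly one prime ideal of $\OO$ divides $2$, and $\theta_K=3/4$ otherwise.

\begin{corollary}\label{cor-dense}
If $A\subseteq\OO\backslash\{0\}$ has upper density greater than $\theta_K$ then every $x\in\OO$ is a sum of reciprocals of finitely many distinct elements of $A$.
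\end{corollary}

The first example above shows that this is sharp, already for $x=1$, whenever $\theta_K=1/2$. This covers the Gaussian and Eisenstein integers. We do not claim that $3/4$ is sharp in the remaining fields.

If we ask only for an integral sum then no hypothesis other than size is needed.

\begin{theorem}\label{th-ext}
Let $f_K(N)$ be the largest size of a set $A\subseteq B(N)$ such that $\sum_{\alpha\in S}1/\alpha\notin\OO$ for all non-empty $S\subseteq A$. For large $N$,
\[N^d\frac{\log\log N}{\log N}\ll f_K(N)\ll N^d\frac{(\log\log N)^2}{\log N}.\]
\end{theorem}

In particular the first part of Question~\ref{ques} has a positive answer. The sum can be taken to be non-zero, by first restricting to those $\alpha$ for which $\Tr(1/\alpha)$ has a given sign. The lower bound is Pomerance's construction carried over to $K$. We have not been able to close the gap of $\log\log N$ between the two bounds.

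Like Croot and Bloom, we pass to denominators with a convenient factorisation and use the freedom to vary their small prime factors. Their Fourier argument relies on the fact that if $t/n$ is close to an integer then $t$ is close to a multiple of $n$. In a number field one learns only that $\Tr(t/\alpha)$ is close to an integer, which is one condition on $d$ coordinates, and so we argue combinatorially instead. There are three steps.
\begin{enumerate}
\item Almost every $\alpha$ can be written as $\pi\pi'\gamma$, where $\pi$ and $\pi'$ are essentially small primes of very different sizes. By varying $\pi$ and $\pi'$ with $\gamma$ fixed, we find many sums with no large primes in their denominators.
\item By combining these sums for different $\gamma$, we remove the small primes too.
\item We assemble the resulting algebraic integers to give $x$.
\end{enumerate}
The first two steps use the same lemma on the growth of sumsets, which rests on an idea of Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}. The second step consumes a little more than $N$ denominators. This is negligible when $d\geq2$, but it means that our proof says nothing about $K=\bbq$.

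Section~\ref{sec-proof} contains the combinatorial argument. The facts about $\OO$ on which it depends are proved in Section~\ref{sec-nt}, along with Corollary~\ref{cor-dense} and the lower bound in Theorem~\ref{th-ext}.

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

For a finite set $S\subset K^\times$ we write $\sigma(S)=\sum_{\alpha\in S}1/\alpha$, and $\Lambda(S)$ for the additive group generated by $\{1/\alpha:\alpha\in S\}$. A subset $X$ of an abelian group has \emph{diameter at most $\Delta$} if every element of the subgroup $\langle X\rangle$ is a sum of at most $\Delta$ elements of $X\cup(-X)$, repetitions allowed. The following lemma lets us pass from sums with repetitions to sums without them.

\begin{lemma}\label{lem-growth}
Let $G$ be a finite abelian group and $\Delta\geq1$. Let $(X_i)_{i\in I}$ be a finite family of subsets of $G$, each containing $0$ and of diameter at most $\Delta$. There are disjoint $J_0,J_1,J_2,J_3\subseteq I$, of total size $O(\Delta(\log2\abs{G})^3)$, such that
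\[\sum_{i\in J_a}X_i=\langle X_i:i\notin J_0\rangle\qquad(a=1,2,3),\]
where an empty sumset is $\{0\}$.
\end{lemma}
\begin{proof}
Let $\lambda=\lceil\log_2\abs{G}\rceil+1$ and $\epsilon=1/(4\Delta\lambda)$. We use up indices in rounds. A round begins with $Y=\{0\}$. As long as there is an unused $i$ and some $g\in X_i$ with $\abs{(Y+g)\backslash Y}>\epsilon\abs{Y}$, we use $i$ and replace $Y$ by $Y+X_i$. Each step multiplies $\abs{Y}$ by at least $1+\epsilon$, so a round uses at most $\lambda/\epsilon$ indices.

Let $Y_r$ be the set obtained in round $r$, and let $H_r$ be the group generated by the $X_i$ that are unused after $r$ rounds. Thus $Y_r\subseteq H_{r-1}$. At most $\lambda$ of the unused $X_i$ are needed to generate $H_r$, so each $h\in H_r$ is a signed sum of at most $\lambda\Delta$ of their elements. The function $g\mapsto\abs{(Y_r+g)\backslash Y_r}$ is even and subadditive, and therefore
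\[\abs{Y_r\cap(Y_r+h)}\geq\tfrac34\abs{Y_r}\qquad\text{for all }h\in H_r.\]
Averaging over $h$, we see that $Y_r$ contains at least three quarters of some coset of $H_r$.

Now run $6\lambda$ rounds. The chain $H_0\supseteq H_1\supseteq\cdots$ has fewer than $\lambda$ strict inclusions, so $H_r=H_{r+6}$ for some $r\leq6\lambda-6$. Each of $Y_{r+1},\ldots,Y_{r+6}$ is then a subset of $H_r$ of density at least $3/4$, and so the sum of any two of them is $H_r$. We take $J_0$ to be the indices used in the first $r$ rounds, and $J_1,J_2,J_3$ to be those used in the next three pairs of rounds.
\end{proof}

The reason for producing three sets is the next lemma, a form of Schreier's lemma on generators of subgroups in which no denominator may be repeated.

\begin{lemma}\label{lem-blocks}
Let $T\subset K^\times$ be finite and let $R$ be an additive subgroup of $K$. Call $S\subseteq T$ a \emph{block} if $\sigma(S)\in R$. Suppose there are disjoint $T_1,T_2,T_3\subseteq T$ such that, for each $a$, every element of $\Lambda(T)$ is congruent modulo $R$ to $\sigma(S)$ for some $S\subseteq T_a$. Then every $\alpha\in T$ lies in a block. Moreover, if $z\in R$ is a sum of $k$ terms $\pm1/\alpha$ with $\alpha\in T$, then $z$ is a sum of at most $6k$ terms $\pm\sigma(S)$ with $S$ a block.
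\end{lemma}
\begin{proof}
For each class $r\in(\Lambda(T)+R)/R$ choose a subset of $T_a$ whose reciprocal sum $s_a(r)$ lies in $r$, with $s_a(0)=0$. If $\alpha\notin T_a$ then $\alpha$ together with the subset of $T_a$ chosen for $-1/\alpha$ is a block.

If $a\neq b$ then $s_a(r)+s_b(-r)$ is a block sum, and hence $s_a(r)-s_1(r)$ is always a difference of two block sums. Given $\alpha\in T$ and a class $r$, put $r'=r+1/\alpha$ and choose $a\neq b$ with $\alpha\notin T_a\cup T_b$. Then
\[\tfrac1\alpha+s_a(r)-s_a(r')=\left(\tfrac1\alpha+s_a(r)+s_b(-r')\right)-\left(s_a(r')+s_b(-r')\right)\]
is also a difference of two block sums. It follows that, for either choice of sign and any $r$,
\[\pm\tfrac1\alpha+s_1(r)-s_1\left(r\pm\tfrac1\alpha\right)\]
is a signed sum of at most six block sums. Add these expressions as $r$ runs through the partial sums of the given representation of $z$. The terms involving $s_1$ cancel, because the first and last partial sums lie in $R$.
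\end{proof}

We now set up the arithmetic. Write $\Nm$ for the absolute norm. By Minkowski's theorem each prime ideal $\fp$ contains a non-zero element $\pi_\fp$, which we fix, with $\abs{\pi_\fp}\ll(\Nm\fp)^{1/d}$. Then $(\pi_\fp)=\fp\mathfrak{c}$ with $\Nm\mathfrak{c}\ll1$, and
\begin{equation}\label{eq-pi}
\abs{1/\pi_\fp}\leq\abs{\pi_\fp}^{d-1}/\Nm\pi_\fp\ll(\Nm\fp)^{-1/d}.
\end{equation}
Fix a positive integer $h$ divisible by all the norms $\Nm\mathfrak{c}$. Let $\PP$ be the set of prime ideals whose norm is a rational prime exceeding both $h$ and the absolute value of the discriminant of $K$.

We also record that, uniformly for non-zero $\xi\in K_\bbr$ and $Y\geq1$,
\begin{equation}\label{eq-plane}
\#\{\beta\in B(Y):\Tr(\xi/\beta)=0\}\leq C_0Y^{d-1}.
\end{equation}
Indeed, after multiplication by $N_{K/\bbq}(\beta)$ the condition is the vanishing of a non-zero polynomial of degree $d-1$ in the coordinates of $\beta$. Call a set \emph{spanning} if its reciprocals span $K$ over $\bbq$. By \eqref{eq-plane}, every subset of $B(Y)$ with more than $C_0Y^{d-1}$ elements is spanning.

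The following three lemmas will be proved in Section~\ref{sec-nt}.

\begin{lemma}\label{lem-words}
There is $c=c(d)\geq1$ such that the following holds for any $Y\geq2$ and any spanning set $U\subseteq B(Y)$. There is a positive integer $D\ll Y^c$ with $D\OO\subseteq\Lambda(U)$, and every $z\in\Lambda(U)$ is a sum of $O(Y^c(1+\abs{z}))$ terms $\pm1/\beta$ with $\beta\in U$.
\end{lemma}

\begin{lemma}\label{lem-fine}
Let $N$ be large, and let $U\subseteq B(N)$ be a spanning set consisting of at least $(\log N)^2$ elements $\pi_\fp$ with $\fp\in\PP$. Then every point of $K_\bbr$ is within distance $N^{-d-1}$ of $\Lambda(U)$.
\end{lemma}

\begin{lemma}\label{lem-sieve}
Fix $a\geq2$ and $0<\eta\leq1/10$. All but $O_{a,\eta}(N^d(\log\log N)^2/\log N)$ elements of $B(N)$ are divisible by some $\fp,\fp'\in\PP$ with
\[\Nm\fp\geq(\log N)^{5d}\qquad\text{and}\qquad(\Nm\fp)^a\leq\Nm\fp'\leq N^\eta.\]
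\end{lemma}

From these we obtain a version of Theorem~\ref{th-main} with a congruence in place of equality. From now on $\kappa=1/(20d)$.

\begin{proposition}\label{prop-mod}
There is a constant $C_1\geq1$ such that the following holds for large $N$, with $F_0=C_1N^d(\log\log N)^2/\log N$. Let $Q\leq N^{1/2}$ be a positive integer, and let $A\subseteq B(N)$ have more than $F_0$ elements. There is $A'\subseteq A$ with $\abs{A\backslash A'}\leq F_0$ such that, for every $x\in\OO\cap\Lambda(A')$, some non-empty $S\subseteq A'$ satisfies
\[\abs{S}\leq QN^{1+\kappa}\qquad\text{and}\qquad\sigma(S)-x\in Q\OO.\]
\end{proposition}
\begin{proof}
Let $c$ be as in Lemma~\ref{lem-words}, and put
\[\eta=\frac{\kappa}{5c+6},\qquad W=N^\eta,\qquad W_1=W^{c+1}.\]
Let $R$ be the ring obtained from $\OO$ by inverting every rational prime up to $W_1$. Then $h$ is a unit of $R$, and so is $\pi_\fp$ whenever $\Nm\fp\leq W$.

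\emph{Organising $A$.} Apply Lemma~\ref{lem-sieve} with $a=c+1$ and discard the exceptional elements of $A$. For each remaining $\alpha$ choose a suitable pair $\fp,\fp'$ and write
\[\alpha=\pi_\fp\pi_{\fp'}\gamma,\qquad Z\leq\Nm\fp<2Z,\qquad Z'\leq\Nm\fp'<2Z',\]
where $Z$ and $Z'$ are powers of $2$. We have $Z\gg(\log N)^{5d}$ and $Z'\gg Z^{c+1}$, and there are $O((\log N)^2)$ pairs $(Z,Z')$. Furthermore $h^2\gamma\in\OO$, and $\abs{\gamma}\ll N(ZZ')^{-1/d}$ by \eqref{eq-pi}. There are therefore $O(N^d/ZZ')$ values of $\gamma$ for each pair $(Z,Z')$.

The elements with given $(Z,Z',\gamma)$ form a \emph{star}, and the elements of a star with given $\fp'$ form a \emph{row}. A star has $O(Z')$ rows and a row has $O(Z)$ elements. Discard all rows with fewer than $Z/(\log N)^4$ elements, which loses $O(N^d/(\log N)^2)$ elements in total. Each remaining row has the form $\pi_{\fp'}\gamma U$, where $U\subseteq B(Y)$ for some $Y\ll Z^{1/d}$. Since $Z^{1/d}\gg(\log N)^5$, the set $U$ is spanning by \eqref{eq-plane}, and it has at least $(\log N)^2$ elements.

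\emph{Removing large primes.} Fix a star and let $m=\Nm(h^2\gamma)\ll N^d$. The reciprocals of its elements lie in $\gamma^{-1}R$, and the group $\gamma^{-1}R/R$ has order at most $m$. To a row $\pi_{\fp'}\gamma U$ associate the subset $X$ of this group consisting of $0$ and the reciprocals of the elements of the row. Then $\langle X\rangle$ is the image of $\Lambda(U)\subseteq R$ under the map $z\mapsto z/(\pi_{\fp'}\gamma)+R$, whose kernel contains $m\Lambda(U)$. By Lemma~\ref{lem-fine}, every class of $\Lambda(U)$ modulo $m\Lambda(U)$ contains some $z$ with $\abs{z}\leq mN^{-d-1}\leq1$. Lemma~\ref{lem-words} now shows that $X$ has diameter $O(Z^c)$.

Apply Lemma~\ref{lem-growth} to the rows of the star, and discard the rows in $J_0$. Over all stars with given $(Z,Z')$ this loses
\[\ll\frac{N^d}{ZZ'}\cdot Z^c(\log N)^3\cdot Z\ll\frac{N^d}{(\log N)^7}\]
elements. From now on a star means what is left of it, and we ignore the stars that are empty. The rows in $J_1$, $J_2$ and $J_3$ show that every star $T$ satisfies the hypothesis of Lemma~\ref{lem-blocks}. In particular the sums of its blocks generate the group $M_T=\Lambda(T)\cap R$.

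\emph{Removing small primes.} Let $L$ be the product, over primes $\ell\leq W_1$, of the largest power of $\ell$ not exceeding $N^d$. Each $\alpha\in B(N)$ divides $\Nm\alpha\leq N^d$, and so $M_T\subseteq L^{-1}\OO$ for every star $T$. Put $G=L^{-1}\OO/Q\OO$, so that $\log\abs{G}\ll W_1\log N$. Let $X_T\subseteq G$ be the set of sums of blocks of $T$, including the empty block. Thus $\langle X_T\rangle$ is the image of $M_T$.

The set $\gamma^{-1}T$ is spanning, and it lies in $B(W)$ because $(ZZ')^{1/d}\leq W^{3/4}$. Let $D$ be the integer that Lemma~\ref{lem-words} provides for this set, and put $D_T=h^2D\ll W^c$. Then
\[D_T\OO\subseteq\gamma^{-1}D\OO\subseteq\Lambda(T),\]
and so $D_T\OO\subseteq M_T$. Every element of $M_T$ is therefore congruent modulo $QD_T\OO$ to some $z\in M_T$ with $\abs{z}\ll QW^c$. Lemma~\ref{lem-words}, applied to $\gamma z$, writes $z$ as a sum of $O(QNW^{2c})$ terms $\pm1/\alpha$ with $\alpha\in T$. By Lemma~\ref{lem-blocks}, the set $X_T$ has diameter $O(QNW^{2c})$.

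Now apply Lemma~\ref{lem-growth} to the family $(X_T)$. Each star has $O(W^2)$ elements, so the stars in $J_0\cup\cdots\cup J_3$ contain
\begin{equation}\label{eq-size}
\ll QNW^{2c}(W_1\log N)^3W^2=o(QN^{1+\kappa})
\end{equation}
elements. Let $A'$ be the union of the stars not in $J_0$. Since $QN^{1+\kappa}\leq N^d/\log N$, we have discarded at most $F_0$ elements altogether if $C_1$ is large enough. In particular $A'$ is non-empty.

\emph{Representing $x$.} Let $x\in\OO\cap\Lambda(A')$, and let $M$ be the sum of the groups $M_T$ with $T\notin J_0$. Write $x=\sum_{T\notin J_0}x_T$ with $x_T\in\Lambda(T)$. There is a positive integer $n$, with no prime factors up to $W_1$, such that $nx_T\in R$ for all $T$. Hence $nx\in M$. For any star $T\notin J_0$ we also have $D_Tx\in M$, and $D_T\leq W_1$ is coprime to $n$. It follows that $x\in M$.

Choose a non-empty block $S_0$ in some star $T_0\notin J_0$, and choose $a\in\{1,2,3\}$ with $T_0\notin J_a$. The sumset $\sum_{T\in J_a}X_T$ is the image of $M$ in $G$, so it contains $x-\sigma(S_0)$. Let $S$ be the union of $S_0$ and the corresponding blocks, one from each star in $J_a$. These blocks are disjoint, so $\sigma(S)-x\in Q\OO$. The bound on $\abs{S}$ follows from \eqref{eq-size}.
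\end{proof}

Taking $Q=1$ and $x=0$ gives the upper bound in Theorem~\ref{th-ext}. It remains to turn the congruence into an equality.

\begin{proof}[Proof of Theorem~\ref{th-main}]
We take $F=2F_0$. Only $O(N^{d-\kappa})$ elements of $B(N)$ have a conjugate of absolute value less than $N^{1-\kappa}$. Let $A_0$ be what is left of $A$ after removing these, so that $\abs{1/\alpha}\leq N^{\kappa-1}$ for $\alpha\in A_0$.

There are $O(N^{1/10})$ elements $y\in\OO$ with $\abs{y}\leq N^{2\kappa}$. Call such a $y$ \emph{plentiful} if, for every set $E$ of size at most $N^{7/4}$, there is a non-empty $S\subseteq A_0\backslash E$ with $\abs{S}\leq N^{1+\kappa}$ and $\sigma(S)=y$. For each $y$ that is not plentiful choose a set $E$ showing this, and let $E^*$ be the union of these sets. Then $\abs{E^*}\ll N^{37/20}=o(F_0)$.

Let $\xi\in K_\bbr$ be non-zero. By hypothesis (1), more than $F_0$ elements $\alpha\in A_0\backslash E^*$ have $\Tr(\xi/\alpha)>0$. Proposition~\ref{prop-mod} with $Q=1$ and $x=0$ gives a non-empty set of at most $N^{1+\kappa}$ of them with reciprocal sum $y\in\OO$. We have $\abs{y}\leq N^{2\kappa}$ and $\Tr(\xi y)>0$, and $y$ is plentiful since the set avoids $E^*$. Thus no closed half-space through $0$ contains all the plentiful elements, and so the convex cone they generate is $K_\bbr$.

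Choose linearly independent plentiful elements $y_1,\ldots,y_d$, and let $Q\ll N^{1/10}$ be the index in $\OO$ of the lattice they generate. By Carath\'eodory's theorem, $-(y_1+\cdots+y_d)$ is a positive combination of linearly independent plentiful elements $y_j'$. Cramer's rule then gives a relation
\begin{equation}\label{eq-zero}
n(y_1+\cdots+y_d)+\sum_jn_jy_j'=0
\end{equation}
in positive integers $n,n_j\ll N^{1/10}$. In particular each $-y_i$ is a sum of $O(N^{1/10})$ plentiful elements.

Apply Proposition~\ref{prop-mod} to $A_0$ with this value of $Q$. The resulting set $A'$ satisfies $\abs{A\backslash A'}\leq F$, so hypothesis (2) forces $x\in\Lambda(A')$. We obtain a non-empty $S_0\subseteq A_0$ with $\abs{S_0}\leq QN^{1+\kappa}$ and
\[z=x-\sigma(S_0)\in Q\OO,\qquad\abs{z}\leq N^{1/2}+QN^{2\kappa}\ll N^{1/2}.\]
By Cramer's rule again, $z$ is an integer combination of $y_1,\ldots,y_d$ with coefficients $O(N^{3/5})$. Using \eqref{eq-zero} for the negative coefficients, we write $z$ as a sum of $O(N^{7/10})$ plentiful elements.

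Represent these elements one at a time by subsets of $A_0$ of size at most $N^{1+\kappa}$, each avoiding $S_0$ and all the earlier subsets. This is possible because only $O(N^{17/10+\kappa})=o(N^{7/4})$ denominators are ever used. The union of $S_0$ and these subsets has reciprocal sum $x$.
\end{proof}

\section{Arithmetic ingredients}\label{sec-nt}

\subsection{Short representations with repetition}
\begin{proof}[Proof of Lemma~\ref{lem-words}]
Choose $\beta_1,\ldots,\beta_d\in U$ with linearly independent reciprocals, and let $n=\prod\Nm\beta_i\leq Y^{d^2}$. The elements $v_i=n/\beta_i$ lie in $\OO$ and satisfy $\abs{v_i}\leq Y^{d^2}$. They generate a sublattice of $\OO$ of some index $D\ll Y^{d^3}$, which contains $D\OO$ and is contained in $\Lambda(U)$. By Cramer's rule, any $w\in D\OO$ is an integer combination of the $v_i$ with coefficients $O(Y^{d^3}\abs{w})$. It is therefore a sum of $O(Y^{d^3+d^2}\abs{w})$ terms $\pm1/\beta_i$.

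Now let $z=\sum_{\beta\in U}k_\beta/\beta$ with $k_\beta\in\bbz$. Reducing each $k_\beta$ modulo $D\Nm\beta$, we obtain
\[z=\sum_{\beta\in U}\frac{k_\beta'}{\beta}+w,\qquad0\leq k_\beta'<DY^d,\qquad w\in D\OO.\]
As $\abs{U}\ll Y^d$ and $\abs{1/\beta}\leq Y^{d-1}$, the first sum accounts for $O(DY^{2d})$ terms, and $\abs{w}\ll\abs{z}+DY^{3d}$. The lemma follows with $c=2d^3+d^2+3d$.
\end{proof}

\subsection{The lattice generated by reciprocals of primes}
For a lattice $\Lambda\subset K_\bbr$ let $\Lambda^*=\{\xi:\Tr(\xi\Lambda)\subseteq\bbz\}$. We use the classical transference theorem (see \cite[Chapter XI]{Ca}): if every non-zero $\xi\in\Lambda^*$ has $\abs{\xi}>t$, then every point of $K_\bbr$ is within distance $O(1/t)$ of $\Lambda$.

\begin{proof}[Proof of Lemma~\ref{lem-fine}]
It is enough to show that there is no non-zero $\xi\in\Lambda(U)^*$ with $\abs{\xi}\leq N^{d+2}$. Suppose there were one, and let $D$ be as in Lemma~\ref{lem-words}. Then $D\xi\in\OO^*$, so $b=\operatorname{disc}(K)D\xi$ is a non-zero element of $\OO$. We have $\abs{b}\leq N^{O(1)}$, and $\Tr(b/\pi_\fp)\in\bbz$ for all $\pi_\fp\in U$.

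Fix such a $\fp$ and let $p=\Nm\fp$. By the definition of $\PP$, the completion $K_\fp$ is $\bbq_p$, and $\pi_\fp$ has valuation $1$ at $\fp$ and $0$ at the other primes above $p$. The trace of $b/\pi_\fp$ is the sum of its local traces at the primes above $p$. Those at primes other than $\fp$ lie in $\bbz_p$, so the one at $\fp$ does too, which means that $\fp$ divides $b$. Hence $b$ has at least $(\log N)^2$ distinct prime ideal factors, contradicting $\Nm b\leq N^{O(1)}$.
\end{proof}

\subsection{Elements with two small prime factors}
The prime ideal theorem gives $\sum_{\fp\in\PP,\,\Nm\fp\leq t}1/\Nm\fp=\log\log t+O(1)$. An ideal $\mathfrak{a}$ has $\abs{B(N)}/\Nm\mathfrak{a}+O(N^{d-1})$ elements in $B(N)$, uniformly in $\mathfrak{a}$. Selberg's upper bound sieve (see \cite{HR}) therefore shows that, for any set $\mathcal{Q}\subseteq\PP$ of ideals of norm at most $N^{1/10}$,
\begin{equation}\label{eq-sieve}
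\#\{\alpha\in B(N):\fp\nmid\alpha\text{ for all }\fp\in\mathcal{Q}\}\ll N^d\prod_{\fp\in\mathcal{Q}}\left(1-\frac{1}{\Nm\fp}\right).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-sieve}]
Let $w_0=(\log N)^{5d}$ and $w_{j+1}=w_j^a$. Suppose that $\alpha$ has no suitable pair of divisors, and consider those $\fp\in\PP$ that divide $\alpha$ and have norm in $[w_0,N^\eta]$. If the least of their norms is $t$ then all of them are less than $t^a$. These norms, if there are any, thus lie in a single interval $[w_j,w_{j+2})$ with $j\ll\log\log N$.

For each $j$ apply \eqref{eq-sieve} to the ideals of $\PP$ with norm in $[w_0,N^\eta]\backslash[w_j,w_{j+2})$. This bounds the number of corresponding $\alpha$ by
\[\ll N^d\,\frac{\log w_0}{\eta\log N}\cdot\frac{\log w_{j+2}}{\log w_j}\ll_{a,\eta}N^d\,\frac{\log\log N}{\log N}.\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Congruence obstructions in dense sets}
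\begin{lemma}\label{lem-local}
Let $\epsilon>0$. If $N$ is large and $A\subseteq B(N)$ satisfies $\abs{A}\geq(\theta_K+\epsilon)\abs{B(N)}$, then $\OO\subseteq\Lambda(A)$.
\end{lemma}
\begin{proof}
We first find a positive integer $D\ll1$ with $D\OO\subseteq\Lambda(A)$. Let $w$ be a large constant, and let $w'$ be a constant that is large in terms of $w$. By the Chinese remainder theorem, at least $\abs{B(N)}/4$ elements $\alpha\in A$ are divisible by some $\fp\in\PP$ with norm in $[w,w']$. Write each of them as $\pi_\fp\gamma$ with $Z\leq\Nm\fp<2Z$, where $Z$ is a power of $2$, and group them according to $(Z,\gamma)$.

There are $O(N^d/Z)$ groups for each $Z$. By \eqref{eq-plane}, a group $\gamma U$ with $U$ not spanning has $O(Z^{1-1/d})$ elements, so such groups account for only $O(N^dw^{-1/d})$ elements in all. Hence some $U$ is spanning. Since $h\gamma\in\OO$, Lemma~\ref{lem-words} applied to $U$ supplies the required $D$.

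Now suppose that some $x\in\OO$ is not in $\Lambda(A)$. Then $x\notin\Lambda(A)\otimes\bbz_\ell$ for some prime $\ell\mid D$. There is therefore a continuous additive character $\psi=\prod_{\fl\mid\ell}\psi_\fl$ of $K\otimes\bbq_\ell=\prod_{\fl\mid\ell}K_\fl$ that is trivial on $\Lambda(A)\otimes\bbz_\ell$ and has $\psi(x)\neq1$. In particular $\psi(1/\alpha)=1$ for all $\alpha\in A$.

If $\alpha$ has valuation at most $k$ at each $\fl\mid\ell$, then $\psi(1/\alpha)$ depends only on $\alpha$ modulo $D\ell^{2k}$. For each fixed $k\geq1$ it follows that
\[\abs{A}/\abs{B(N)}\leq\mu+d2^{-k}+o(1),\]
where $\mu$ is the probability that $\psi(1/\alpha)=1$ for $\alpha\in\OO\otimes\bbz_\ell$ chosen according to Haar measure. To reach a contradiction it suffices to show that $\mu\leq\theta_K$.

Choose $\fl$ such that $\psi_\fl$ is non-trivial on $\OO_\fl$. Let $f\geq1$ be least such that $\psi_\fl$ is trivial on $\fl^f$, and let $q=\Nm\fl$. After fixing the other components of $\alpha$, we must bound the probability that $\psi_\fl(1/\alpha)$ takes some prescribed value $\zeta$. Let $v$ be the valuation of $\alpha$ at $\fl$.

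If $f+v\geq2$, then multiplying $\alpha$ by a random element of $1+\fl^{f+v-1}$ adds a uniformly random element of $\fl^{f-1}$ to $1/\alpha$. Conditional on any such $v$, the probability is therefore at most $1/\ell$. In the remaining case $f=1$ and $v=0$. Here at most $q/\ell$ residue classes modulo $\fl$ are allowed, and at most $q/\ell-1$ if $\zeta=1$.

Since $v\geq1$ has probability $1/q$, we always have $\mu\leq1/\ell+1/(q\ell)$. This is at most $4/9$ if $\ell\geq3$ and at most $3/4$ if $\ell=2$. If $\ell=2$ and $\fl$ is the only prime above $2$, then $\zeta=1$ and
\[\mu\leq\max\left(\frac12,\ \frac12-\frac1q+\frac1{2q}\right)=\frac12.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dense}]
There are $\epsilon>0$ and arbitrarily large $N$ such that $\abs{A\cap B(N)}\geq(\theta_K+2\epsilon)\abs{B(N)}$. We apply Theorem~\ref{th-main} to $A\cap B(N)$, noting that $F=o(N^d)$. By \eqref{eq-plane} and the symmetry $\alpha\mapsto-\alpha$, at most $\abs{B(N)}/2+O(N^{d-1})$ elements of $B(N)$ have $\Tr(\xi/\alpha)\leq0$, which gives hypothesis (1). Hypothesis (2) follows from Lemma~\ref{lem-local}.
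\end{proof}

\subsection{A large set with no integral sum}
\begin{proof}[Proof of the lower bound in Theorem~\ref{th-ext}]
Let $Y=(\log N)^{1/(2d)}$, let $U$ be the set of $\beta\in B(Y)$ with $\Tr(1/\beta)>0$, and put
\[A=\{\pi_\fp\beta:\beta\in U,\ \fp\in\PP,\ \Nm\fp>N^{1/2}\}\cap B(N).\]
The only prime ideal of norm greater than $N^{1/2}$ that divides $\pi_\fp\beta$ is $\fp$, so these products are distinct. By the prime ideal theorem and \eqref{eq-plane},
\[\abs{A}\gg\frac{N^d}{\log N}\sum_{\beta\in U}\frac1{\abs{\beta}^d}\gg N^d\,\frac{\log\log N}{\log N}.\]

Suppose that $S\subseteq A$ is non-empty and $\sigma(S)\in\OO$. Choose an ideal $\fp$ that occurs in $S$, and let $u$ be the sum of $1/\beta$ over those $\beta\in U$ with $\pi_\fp\beta\in S$. Then $u\neq0$, because $\Tr u>0$. The other terms of $\sigma(S)$ are integral at $\fp$, so $u/\pi_\fp$ is integral at $\fp$ as well.

Let $L$ be the least common multiple of the positive integers up to $Y^d$. Then $Lu$ is a non-zero element of $\OO$ divisible by $\fp$. On the other hand $L=\exp(O(\sqrt{\log N}))$ and $\abs{u}\ll Y^{2d}$, so $\Nm(Lu)=N^{o(1)}$. This contradicts $\Nm\fp>N^{1/2}$.
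\end{proof}

\end{document}
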